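# Two-carrier frequency domain reduced order model of aligned-spin effective-one-body waveforms without an accuracy floor

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a frequency domain reduced order model (ROM) of aligned-spin effective-one-body (EOB) waveforms with higher-order modes, and prove that it converges. `SEOBNRv4HM_ROM` and its successor keep one sign of frequency for each mode and stop at a maximum frequency. We show that any model keeping one sign has a positive unfaithfulness floor at every total mass, provided the second derivative of the dominant mode jumps at the ringdown attachment. For white noise this floor is at least 0.35% in the large-mass limit.

We remove the floor by splitting each mode exactly into a chirp term and a merger term with separate carriers. Under stated regularity conditions, the maximum unfaithfulness is then below $\varepsilon^2$ with $O(\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1})$ coefficients per binary. The bound holds for all orientations and all total masses above a chosen minimum. The number of coefficients grows at most as the squared logarithm of the signal duration. On the unbounded high-frequency band our count is asymptotically optimal, including its constant, for a class of analytic waveforms containing the EOB modes. The results are analytical, and no implementation is reported.

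## I. INTRODUCTION

Searches and parameter estimation for compact binaries compare data with millions of gravitational waveforms, usually in the frequency domain. EOB models are defined by differential equations in time, so they are often replaced by surrogates or ROMs [1,2].

Cotesta, Marsat and Pürrer [3] built such a ROM for `SEOBNRv4HM` [4]. They divide each Fourier-domain mode by an orbital carrier and interpolate what remains. On random test binaries their worst unfaithfulness is 0.03% up to $100M_\odot$ and 0.17% at $300M_\odot$. They attribute the growth to the ROM's maximum frequency. The ROM of `SEOBNRv5HM` [5] follows the same design. Like frequency-domain phenomenological models [6], these ROMs represent each mode at only one sign of frequency.

Recent methods instead transform the time-domain model at run time. Haberland and Buonanno [7] join the stationary phase approximation (SPA) to a fast Fourier transform. For neutron-star binaries they find mismatches mostly between $10^{-7}$ and $10^{-5}$. Gamba [8] and Cornish [9] add the transform of a windowed merger segment to that of the inspiral, and their additive splitting is the closest precedent for ours. These methods are limited by a sampling rate. We know of no proved error bound for them or for the ROMs above.

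In this paper we give a representation with such a bound (Theorem 1). We prove that refining the existing ROMs cannot achieve the same (Theorem 2), and that our high-frequency representation has optimal size (Theorem 3).

Several tools are borrowed. The orbital carrier is from Ref. [3]. Droz *et al.* [10] used contour deformation to separate stationary and boundary contributions to a chirp's transform. The link between derivative jumps and spectral tails is classical, and appears for memory waveforms in Ref. [11]. We also use the standard construction of solutions in complex sectors [12], sinc-Gauss interpolation [13,14], and the Borsuk–Ulam argument for widths [15].

Section II states our assumptions, and Sec. III constructs the ROM. Section IV establishes its accuracy and size. We conclude in Sec. V.

## II. THE `SEOBNRv4HM` MODEL

We measure time in units of the total mass $M$ and write $\Omega=2\pi Mf$. The index $j$ labels the modes $(\ell,m)=(2,2),(2,1),(3,3),(4,4),(5,5)$. Each mode has an attachment time $t_j$, equal to $-10$ for $(5,5)$ and $0$ otherwise.

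For $t<t_j$ the mode is $h_j=a_je^{-im\phi}$. Here $\phi$ is the orbital phase, with $\phi(0)=0$, and $a_j$ is a complex function of the dynamical variables $(r,p_{r_*},p_\phi)$. For $x=t-t_j>0$ it has the form [4,16]

$$h_j=\big[c_3\tanh(c_1x+c_2)+c_4\big]\big(1+d_2e^{-d_1x}\big)^{-id_3}\,e^{i\phi_*-i\sigma x}.\tag{1}$$

The mode and its first derivative are continuous at $t_j$.

Let $\theta=(q,\chi_1,\chi_2)$ range over a compact set $\Theta$, and let $\nu$ be the symmetric mass ratio. With momenta per unit reduced mass, set $u=1/p_\phi$, $\rho=ru^2$ and $P=p_{r_*}/u$. We make three assumptions.

**(A1) Newtonian limit.** The functions

$$u^{-3}\dot\rho,\quad u^{-3}\dot P,\quad u^{-3}\dot\phi,\quad u^{-9}\dot u,\quad u^{-2}a_j$$

are holomorphic for $(\rho,P)$ near $(1,0)$ and small $u$ with $|\arg u|<\pi/10$. As $u\to0$ they converge uniformly to

$$P,\quad \rho^{-3}-\rho^{-2},\quad \rho^{-2},\quad \tfrac{32}{5}\nu Q(\rho,P),\quad \bar a_j(\rho,P).$$

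Here $Q(1,0)=1$, $\bar a_{22}(1,0)\ne0$, and the other $\bar a_j$ vanish.

**(A2) Regular plunge.** Until the attachment, the trajectory stays where the equations of motion and the $a_j$ are analytic.

**(A3) Regular calibration.** The constants in Eq. (1) are real except for $\sigma$. They satisfy $c_1,d_1,d_2>0$ and $\operatorname{Im}\sigma<0$. All model coefficients and the attachment point depend continuously on $\theta$.

Assumption (A1) reflects the construction of EOB models from powers, logarithms and Gamma functions with a Newtonian leading order. Squared moduli in the flux are continued analytically from real values. Assumptions (A2) and (A3) concern the calibration, and we have not checked them over the domain of the released code.

Finitely many sets $\Theta$ can be treated separately. The proofs also allow finite sums of terms (1), as needed for mode mixing [5].

Our reference is the quasi-circular waveform with infinite past, which tapered numerical waveforms approximate. Its transform is

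$$\tilde h(\Omega)=\lim_{\delta\downarrow0}\int h(t)\,e^{i\Omega t-\delta|t|}\,dt.$$

Below, $c$ and $C$ are positive constants, and all estimates are uniform on $\Theta$.

## III. TECHNIQUES FOR BUILDING THE ROM

### A. Preparation and decomposition of waveform data

#### 1. The inspiral in complex time

**Lemma 1.** *There is a real solution with $(\rho,P)\to(1,0)$ as $t\to-\infty$. It extends holomorphically to $|t|\ge T$, $|\arg(-t)|\le\pi/3$, for some $T$. There, as $|t|\to\infty$,*

$$m\dot\phi=\omega_0(-t)^{-3/8}[1+o(1)],\qquad a_j=[a_j^0+o(1)](-t)^{-1/4},\tag{2}$$

*where $\omega_0>0$ is proportional to $m$, $a^0_{22}\neq0$, and the other $a_j^0$ vanish.*

*Proof.* Use $\tau=1/(32\nu u^5)$ as the independent variable, so that $\dot\tau=-u^3[Q+o(1)]$. By (A1), the variables $z_\pm=\rho-1\pm iP$ obey

$$dz_\pm/d\tau=\pm iz_\pm+g_\pm(z,\tau),$$

with $g=O(|z|^2)+o(1)$. Cauchy's estimate gives $\partial_zg=O(|z|)+o(1)$.

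On the sector $|\arg(\tau-\tau_0)|\le\pi/4$ consider

$$z_\pm(\tau)=-\int_\tau^{\tau+\infty e^{\mp i\pi/4}}e^{\pm i(\tau-s)}g_\pm(z(s),s)\,ds.$$

Both rays remain in the sector, and the kernel has modulus $e^{-|s-\tau|/\sqrt2}$. For large $\tau_0$, the right side is therefore a contraction on a small ball of bounded holomorphic functions vanishing at infinity. Its fixed point solves the differential equation. It is real for real $\tau$ by conjugation symmetry.

Put $\zeta=\frac58(32\nu)^{3/5}\tau^{8/5}$. Then $d(-t)/d\zeta=1+o(1)$ on sectors of half-angle below $2\pi/5$. Far out, this map is one-to-one and its image contains the stated region. Hence $u$ is asymptotic to a positive multiple of $(-t)^{-1/8}$, and (A1) gives Eq. (2). ∎

We use this solution throughout. By Cauchy's estimate, Eq. (2) may be differentiated for $|\arg(-t)|\le\pi/4$. Integrating $\dot\phi$ vertically from the real axis gives

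$$|\operatorname{Im}m\phi|\le C|t|^{-3/8}|\operatorname{Im}t|.\tag{3}$$

For $0<\alpha<\pi/2$ and $\eta>0$, let $\Sigma_\pm$ be the set of points within distance $\eta$ of the sector $|\arg(\pm t)|\le\alpha$. The class $\mathcal A(\alpha,\eta,\omega_*,B)$ consists of functions equal to $h_\pm$ for $\pm t>0$, where $h_\pm$ is holomorphic on $\Sigma_\pm$ and

$$|h_\pm(t)|\le Be^{\omega_*|\operatorname{Im}t|}.$$

**Lemma 2.** *For every $\omega_*>0$ there are $\alpha,\eta,B$ such that all the shifted modes $h_j(t+t_j)$ belong to $\mathcal A$.*

*Proof.* In the far past, Eqs. (2) and (3) give the bound. The remaining pre-merger interval is compact, so (A2) gives a bounded extension to a complex neighborhood of it. For small $\alpha$ and $\eta$, these two regions cover $\Sigma_-$.

The singularities of Eq. (1) lie on two vertical lines and stay away from the real axis. Thus Eq. (1) is holomorphic and bounded on $\Sigma_+$ when $\alpha,\eta$ are small and $|\operatorname{Re}\sigma|\tan\alpha\le|\operatorname{Im}\sigma|$. ∎

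#### 2. Chirp and merger terms

Let $t_\Omega$ solve $m\dot\phi(t_\Omega)=\Omega$, and define the carrier

$$\Psi(\Omega)=m\phi(t_\Omega)-\Omega t_\Omega.$$

As in Ref. [3], the carriers of all modes are rescalings of one function. We drop the mode index.

**Proposition 1.** *There are $0<\beta<\pi/2$ and $0<\Omega_1<1$ such that, for $0<\Omega\le\Omega_1$,*

$$\tilde h(\Omega)=A(\Omega)e^{-i\Psi(\Omega)}+E^+(\Omega),\qquad \tilde h(-\Omega)=E^-(\Omega).\tag{4}$$

*The functions $\Omega^{7/6}A$, $\Omega^{5/3}\Psi$ and $E^\pm$ are holomorphic and bounded for $0<|\Omega|\le\Omega_1$, $|\arg\Omega|\le\beta$. As $\Omega\downarrow0$, $\Omega^{7/6}A$ tends to a nonzero multiple of $a^0_j$.*

*Proof.* Inverting Eq. (2) gives a holomorphic function $t_\Omega=-(\omega_0/\Omega)^{8/3}[1+o(1)]$. Put $\Lambda=-\Omega t_\Omega$. Then $|\Lambda|\asymp|\Omega|^{-5/3}$ and $\arg\Lambda=O(\beta)+o(1)$. The bound on $\Psi$ follows by integrating Eq. (2).

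Fix $\gamma=\pi/8$ and a large $T'$. We integrate $he^{i\Omega t}$ along three pieces:

1. the line $t=t_\Omega x$, with $x=1+\varrho e^{-i\gamma}$ and $\varrho$ decreasing from $\infty$ to $-1/2$;
2. the radial segment from its endpoint to the circle $|t|=T'$;
3. the short arc to $-T'$, followed by the real axis to $+\infty$.

For real $\Omega>0$, the first piece goes to infinity in the upper half-plane. Equation (3) justifies the deformation and the removal of the regulator. We define $Ae^{-i\Psi}$ by the first piece and $E^+$ by the other two.

*First piece.* Write $m\phi-\Omega t=\Psi+\Lambda\chi(x)$. Then $\chi(1)=\chi'(1)=0$, and

$$\chi''(x)=\tfrac38x^{-11/8}[1+o(1)]$$

uniformly on the line, where $|x|\ge1/2$ and $|\arg x|\le\gamma$. Taylor's formula gives

$$\Lambda\chi=\Lambda e^{-2i\gamma}\int_0^\varrho(\varrho-\varrho')\,\chi''(1+\varrho'e^{-i\gamma})\,d\varrho'.$$

The argument of $\Lambda e^{-2i\gamma}\chi''$ lies in $[-27\gamma/8,-5\gamma/8]$, up to $O(\beta)+o(1)$. This interval is strictly inside $(-\pi,0)$. For small $\beta$ and $\Omega_1$ we obtain

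$$|e^{-i\Lambda\chi}|\le e^{-c|\Lambda|\min(\varrho^2,|\varrho|)}.$$

Consequently

$$A=-t_\Omega e^{-i\gamma}\int_{-1/2}^\infty a(t_\Omega x)\,e^{-i\Lambda\chi}\,d\varrho$$

is holomorphic, with $|A|\le C|t_\Omega|^{3/4}|\Lambda|^{-1/2}\le C|\Omega|^{-7/6}$. Rescaling $\varrho$ by $\Lambda^{-1/2}$ and using dominated convergence gives the stated limit.

*Second piece.* Here $t=t_\Omega x$ with $|x|<1$ and fixed $\arg x=\vartheta\in(0,\gamma)$. By Eq. (2),

$$m\phi-\Omega t=-\Lambda\big\{\tfrac85x^{5/8}[1+o(1)]-x\big\}.$$

We also have

$$\operatorname{Im}\big(\tfrac85x^{5/8}-x\big)\ge|x|^{5/8}\big[\tfrac85\sin(5\vartheta/8)-\sin\vartheta\big],$$

and the bracket is positive. Since $|\Lambda||x|^{5/8}\asymp|t|^{5/8}$, the integrand is at most $Ce^{-c|t|^{5/8}}$ for small $\beta$ and large $T'$.

*Third piece.* This integral is bounded when $\Omega_1<|\operatorname{Im}\sigma|/2$. Thus $E^+$ is bounded. It is holomorphic because the integrand and the starting point of the second piece are holomorphic in $\Omega$.

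For $E^-$, integrate $he^{-i\Omega t}$ inward along $\arg(-t)=\gamma$ and then along the third piece. On that ray $|h|\le Ce^{-c|t|^{5/8}}$, and $|e^{-i\Omega t}|\le1$ if $\beta\le\gamma$. The same conclusions follow. ∎

Equation (4) is exact. The terms $E^\pm$ are the merger's contribution at low frequency, and they do not carry the orbital phase. Dividing the whole mode by $e^{-i\Psi}$ would turn $E^+$ into a rapid oscillation. We therefore store it separately.

### B. Interpolation in frequency

The following is a form of sinc-Gauss interpolation [13,14] with the constants we need. We write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$.

**Lemma 3.** *Let $G$ be holomorphic in $|\operatorname{Im}w|<\alpha$, and continuous and bounded by $K$ on the closed strip. For $N\ge2$ and $1\le\mu\le\sqrt N$, set $\Delta=\pi\alpha/[N(1+\mu^{-2})]$ and*

$$\mathcal SG(w)=\sum_{|w-k\Delta|\le\mu\alpha}G(k\Delta)\,\operatorname{sinc}\!\Big(\frac{w-k\Delta}{\Delta}\Big)\,e^{-N(w-k\Delta)^2/(\mu\alpha)^2}.$$

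*Then $|G-\mathcal SG|\le2Ke^{-N}$ on the real axis.*

*Proof.* By the residue theorem, the error of the untruncated sum is

$$\frac{\sin(\pi w/\Delta)}{2\pi i}\oint\frac{G(z)\,e^{-N(z-w)^2/(\mu\alpha)^2}}{(z-w)\sin(\pi z/\Delta)}\,dz,$$

taken around the strip. Its modulus is at most

$$\frac{K\mu\,e^{N/\mu^2}}{\sqrt{\pi N}\,\sinh(N+N/\mu^2)}\le1.15\,Ke^{-N}.$$

The omitted terms are bounded by two geometric series, with total at most

$$2Ke^{-N}\frac{\Delta}{\pi\mu\alpha}\Big(1+\frac{\mu\alpha}{2N\Delta}\Big)\le0.66\,Ke^{-N}.\qquad∎$$

An interval of length $W$ needs at most $1+(W+2\mu\alpha)/\Delta$ samples.

### C. Patching in geometric frequency

We divide the frequency axis at $|\Omega|=\Omega_0\equiv\Omega_1/2$.

#### 1. Low frequencies

Under $\Omega=\Omega_1/(1+e^{-w})$, the strip $|\operatorname{Im}w|\le\beta$ maps into the sector of Proposition 1. Apply Lemma 3, with $\beta$ in place of $\alpha$, to $\Omega^{7/6}A$, $\Omega^{5/3}\Psi$ and $E^\pm$. Then rebuild Eq. (4).

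The interpolated phase is real. The resulting approximation $\hat h$ therefore satisfies

$$|\hat h-\tilde h|\le Ce^{-N}|\Omega|^{-7/6}\big(1+|\Omega|^{-5/3}\big),\qquad 0<|\Omega|\le\Omega_0.\tag{5}$$

#### 2. High frequencies

Here the carrier is $e^{i\Omega t_j}$, which we remove by shifting the attachment to $t=0$. Choose $0<\omega_*<\omega_1<\Omega_0$. For $h\in\mathcal A$ define

$$J_k=h_+^{(k)}(0)-h_-^{(k)}(0),\qquad K=\frac{2Be^{\omega_*\eta}}{(\omega_1-\omega_*)\sin\alpha},\qquad \Omega_N=\max(2N/\eta,\Omega_0).$$

For $\Omega_0\le|\Omega|\le\Omega_N$, let $\hat h$ be the interpolant of Lemma 3 in the variable $w=\ln(|\Omega|-\omega_1)$, separately for each sign. For $|\Omega|>\Omega_N$, let

$$\hat h(\Omega)=\sum_{k<N}J_k\,(i/\Omega)^{k+1}.\tag{6}$$

**Proposition 2.** *For $h\in\mathcal A$ and $|\Omega|\ge\Omega_0$,*

$$|\hat h-\tilde h|\le2Ke^{-N}\min\{1,(\Omega_N/|\Omega|)^N\}.\tag{7}$$

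*Proof.* Take $\Omega>0$; the other sign is symmetric. Rotate the two time half-axes to the rays $\arg t=\alpha$ and $\arg t=\pi-\alpha$.

For $\Omega=\omega_1+e^w$ with $|\operatorname{Im}w|\le\alpha$, the integrand on these rays is at most $Be^{-(\omega_1-\omega_*)|t|\sin\alpha}$. So $\tilde h$ is holomorphic in this strip and bounded by $K$. Lemma 3 applies.

For the tail, integrate by parts $N$ times on both rays. The boundary terms give Eq. (6). On the rays, Cauchy's estimate gives

$$|h^{(N)}|\le N!\,\eta^{-N}Be^{\omega_*\eta}e^{\omega_*|\operatorname{Im}t|}.$$

The remainder is therefore at most $KN!/(\eta|\Omega|)^N$. Finally, $N!/(2N)^N\le2e^{-N}$. ∎

In particular, Lemma 2 shows that every $\tilde h_j$ is analytic at all real $\Omega\ne0$.

Equations (4) and (6) and the interpolants define our ROM. Its data are computed offline. The samples are the contour integrals above, and the $J_k$ follow by differentiating the equations of motion and Eq. (1).

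## IV. RESULTS

### A. Accuracy of the model

#### 1. Definition of faithfulness

Up to an overall factor, the detector signal is

$$s=\cos\kappa\,h_++\sin\kappa\,h_\times=\operatorname{Re}\sum_jy_jh_j,$$

where $h_+$ and $h_\times$ here denote the polarizations. The weights are

$$y_j=e^{im\varphi_0}\big[\cos\kappa\,(Y_j^++Y_j^-)+i\sin\kappa\,(Y_j^+-Y_j^-)\big],$$

with $Y_j^+={}_{-2}Y_{\ell m}(\iota,0)$ and $Y_j^-={}_{-2}Y_{\ell m}(\pi-\iota,0)$.

Every $|y_j|$ is at most a constant times $(\cos^2\kappa+\sin^2\kappa\cos^2\iota)^{1/2}$, and $|y_{22}|$ is at least a constant times the same quantity. Any nonzero signal can thus be normalized so that $y$ lies in the compact set

$$\mathcal Y=\{|y_{22}|=1,\ |y_j|\le C\}.$$

Its transform is

$$\tilde s(\Omega)=\tfrac12\sum_j\big[y_j\tilde h_j(\Omega)+y_j^*\,\tilde h_j(-\Omega)^*\big].\tag{8}$$

Our template $\hat s$ is Eq. (8) with $\hat h_j$ in place of $\tilde h_j$.

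We use the usual noise-weighted inner product on $[f_{\rm low},f_{\rm high}]$, with $f_{\rm low}>0$ and $f_{\rm high}=\infty$ allowed. We require only that $1/S_n$ is bounded, and is bounded away from zero on some interval $[f_1,bf_1]$ of the band, with $b>1$.

As in Ref. [3], the faithfulness $\mathcal F$ is the normalized overlap maximized over the template's time, $\varphi_0$ and $\kappa$. We write $\mathcal U_{\max}$ for the supremum of $1-\mathcal F$ over signal orientations. Comparing signal and template at equal parameters gives

$$1-\mathcal F\le\|\hat s-\tilde s\|^2/\|\tilde s\|^2.\tag{9}$$

#### 2. A lower bound on the signal

The denominator of Eq. (9) needs care, because the leading spectral tail cancels at some orientations. At an attachment time $t_a$, the jump of $s^{(k)}$ is

$$S_{a,k}=\operatorname{Re}\sum_{j:\,t_j=t_a}y_jJ_{j,k}.$$

**Lemma 4.** *There are $p\ge2$ and $c>0$ such that $\max_{a,\,k\le p}|S_{a,k}|\ge c$ on $\Theta\times\mathcal Y$.*

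*Proof.* Suppose all jumps vanish at some $(\theta,y)$. Then $s$ is analytic on the real line. The ringdown expression (1) is also analytic there, since $d_2>0$. So $s$ equals the corresponding combination of ringdown expressions at all times.

As $t\to-\infty$, expand Eq. (1) in powers of $e^{2c_1x}$ and $e^{d_1x}$. This writes $s$ as a finite sum of exponentials $e^{\lambda t}$ with $\operatorname{Re}\lambda\le0$, plus $O(e^{ct})$. Since $s\to0$, the finite sum vanishes, and $s$ decays exponentially.

However, Eq. (2) gives

$$s=|t|^{-1/4}\big[\operatorname{Re}(y_{22}a_{22}^0e^{-2i\phi})+o(1)\big],$$

with $\phi\to-\infty$. This is a contradiction.

Thus some jump is nonzero at every $(\theta,y)$. Continuity and compactness give uniform $p$ and $c$. ∎

Define the envelope $e_p(\Omega)=\min(\Omega^{-7/6},\Omega^{-p-1})$.

**Lemma 5.** *For all $\Omega>0$ and $(\theta,y)\in\Theta\times\mathcal Y$,*

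$$\int_1^b|\tilde s(x\Omega)|^2dx\ge c\,e_p(\Omega)^2.$$

*Proof.* For small $\Omega$, Proposition 1 shows that the $(2,2)$ chirp term dominates. Hence $|\tilde s|\ge c\,\Omega^{-7/6}$.

For large $\Omega$, Eqs. (6) and (8) give

$$\tilde s(x\Omega)=\sum_ae^{ix\Omega t_a}R_a(x)+O(\Omega^{-p-2}),\qquad R_a(x)=\sum_{k\le p}S_{a,k}\Big(\frac{i}{x\Omega}\Big)^{k+1}.$$

The $R_a$ lie in a fixed finite-dimensional space, on which all norms are equivalent. One integration by parts bounds the cross term between the two attachment times by $C\Omega^{-1}\sum_a\|R_a\|^2_{L^2[1,b]}$. Lemma 4 gives $\sum_a\|R_a\|^2_{L^2[1,b]}\ge c\,\Omega^{-2p-2}$. The claim follows for large $\Omega$.

In particular, the analytic function $\tilde s$ is not identically zero. The integral is then positive for every $\Omega$. It is continuous in $(\Omega,\theta,y)$, so it has a positive minimum on the remaining compact range. ∎

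#### 3. Faithfulness against `SEOBNRv4HM`

We first take the stored data to be exact at the given $\theta$.

**Theorem 1.** *Assume (A1)–(A3), and build the ROM with $\mu=2$ and $N\ge\max(4,p+1)$ for $|\Omega|\ge\Omega_{\min}$, where $0<\Omega_{\min}\le\Omega_0$. For every $\theta\in\Theta$ and every mass with $2\pi Mf_{\rm low}\ge\Omega_{\min}$,*

$$\mathcal U_{\max}\le C\varepsilon_N^2,\qquad \varepsilon_N=\big(N^{p+1}+\Omega_{\min}^{-5/3}\big)e^{-N}.\tag{10}$$

*The ROM uses at most $CN\ln(N/\Omega_{\min})$ numbers per binary, and $O(N)$ operations per frequency. The constants do not depend on $N$, $\Omega_{\min}$, $M$ or $\theta$.*

*Proof.* Equations (5), (7) and (8) give

$$|\hat s-\tilde s|\le C\varepsilon_Ne_p(\Omega),\qquad \Omega\ge\Omega_{\min}.$$

Also $e_p(x\Omega)\le\max(x^{-7/6},x^{-p-1})\,e_p(\Omega)$. The square of this prefactor is integrable on $x\ge f_{\rm low}/f_1$. Omitting the common mass-dependent normalization, we obtain

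$$\|\hat s-\tilde s\|^2\le C\varepsilon_N^2\,e_p(2\pi Mf_1)^2.$$

Lemma 5 gives $\|\tilde s\|^2\ge c\,e_p(2\pi Mf_1)^2$. Equation (9) now proves Eq. (10).

The low and high patches have lengths at most $\ln(1/\Omega_{\min})$ and $\ln N+O(1)$ in $w$. Their node spacing is of order $1/N$, and the tail adds $N$ numbers per mode. Each interpolation sum has $O(N)$ terms. ∎

To reach $\mathcal U_{\max}\le\varepsilon^2$, take $N=O(\ln[1/(\varepsilon\Omega_{\min})])$. At fixed $\Omega_{\min}$, the size is $O(\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1})$. At fixed $\varepsilon$, it is $O(\ln^2\Omega_{\min}^{-1})$, while the signal duration grows as $\Omega_{\min}^{-8/3}$.

#### 4. The accuracy floor of one-sided models

A model with a maximum frequency fails completely once $2\pi Mf_{\rm low}$ exceeds it. Raising that frequency does not suffice.

Call a model *one-sided* if its template is $\frac12\sum_jy_j\hat h_j(\Omega)$, for any orientation-independent functions $\hat h_j$. This includes the ROMs of Refs. [3,5].

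Write $h_{22}=|h_{22}|e^{-i\phi_{22}}$, and let $[\cdot]$ denote a jump at the attachment. Then $J_0=J_1=0$ and

$$J_2=\big([\partial_t^2|h_{22}|]-i|h_{22}|\,[\ddot\phi_{22}]\big)e^{-i\phi_{22}}.$$

The model does not impose $J_2=0$.

**Theorem 2.** *Assume (A1)–(A3) and $J_2\ne0$. At every mass, $\mathcal U_{\max}$ has a positive lower bound common to all one-sided models. For white noise on $[f_{\rm low},\infty)$,*

$$\liminf_{M\to\infty}\mathcal U_{\max}\ge1-\sqrt{\tfrac12\Big(1+\tfrac{\sqrt{35}}6\Big)}\approx0.35\%.$$

*If the model reproduces the positive-frequency modes exactly, the bound is $1-\sqrt{35}/6\approx1.4\%$.*

*Proof.* At $\iota=0$ only the $(2,2)$ mode contributes, and $y_{22}$ ranges over the unit circle. The template's modulus is then independent of the parameters being maximized.

Choose two signals $s$ and $s'$, with $\operatorname{Re}(y_{22}J_2)\ne0$ and $\operatorname{Re}(y'_{22}J_2)=0$. By Lemma 4, their moduli decay as $\Omega^{-3}$ and $\Omega^{-k}$, with $4\le k<\infty$.

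Let $\vartheta(M)$ be the angle between $|\tilde s|$ and $|\tilde s'|$ in the noise-weighted inner product. Their squares are real-analytic. If they were proportional on an interval, they would be proportional everywhere, contradicting their decay rates. Hence $\vartheta(M)>0$.

The faithfulness is at most the cosine of the angle between the moduli of signal and template. By the triangle inequality for angles, one of our two signals has angle at least $\vartheta/2$. Therefore

$$\mathcal U_{\max}\ge1-\cos(\vartheta/2).$$

For white noise, as $M\to\infty$,

$$\cos\vartheta\to\frac{\int_1^\infty x^{-3-k}dx}{\big(\int_1^\infty x^{-6}dx\int_1^\infty x^{-2k}dx\big)^{1/2}}=\frac{\sqrt{5(2k-1)}}{k+2}\le\frac{\sqrt{35}}6.$$

This gives the first number. The exact one-sided template decays as $\Omega^{-3}$, so its limiting angle to $s'$ is the whole of $\vartheta$. This gives the second. ∎

#### 5. Interpolation over parameter space

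The stored numbers can be interpolated over $\theta$ with the tensor-product splines of Ref. [3]. Suppose this changes:

- $A$ by at most $\delta\,\Omega^{-7/6}$;
- $\Psi$ and $E^\pm$ by at most $\delta$;
- the high-frequency formula by at most $\delta|\Omega|^{-3}$.

The data are continuous in $\theta$, and $J_0=J_1=0$ are known exactly. At fixed $N$ and $\Omega_{\min}$, uniform refinement of the parameter grid therefore makes $\delta$ arbitrarily small.

The added signal error is at most $C\delta e_2$. The proof of Theorem 1 then gives

$$\mathcal U_{\max}\le C\big[\varepsilon_N+\delta\max(1,2\pi Mf_{\rm low})^{p-2}\big]^2.\tag{11}$$

So the complete ROM converges on every bounded mass range, which no one-sided ROM does.

The mass factor disappears from the orientation average weighted by the cube of the signal-to-noise ratio, used in Ref. [4]. To see this, restore the unnormalized weights and assume $J_2\ne0$ on $\Theta$. By Eq. (9) and Hölder's inequality,

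$$\frac{\langle\|\tilde s\|^3(1-\mathcal F)\rangle}{\langle\|\tilde s\|^3\rangle}\le\frac{\sup\|\hat s-\tilde s\|^2}{\langle\|\tilde s\|^2\rangle}\le C(\varepsilon_N+\delta)^2.$$

In the last step, orthogonality of the harmonics bounds $\langle\|\tilde s\|^2\rangle$ below by $c\|\tilde h_{22}\|^2$. The argument of Lemma 5 applies to $\tilde h_{22}$ with $p=2$.

### B. Computational performance

We now show that the double logarithm is necessary for the class $\mathcal A$.

Fix $\Omega_0>\omega_*$. Let $n(\varepsilon)$ be the least $n$ for which a continuous encoding $\mathcal A\to\mathbb C^n$ and an arbitrary decoding recover every $\tilde h$ to absolute error $\varepsilon$ on $|\Omega|\ge\Omega_0$. Continuity refers to the norm $\max_\pm\sup_{\Sigma_\pm}|h_\pm|e^{-\omega_*|\operatorname{Im}t|}$. Nonlinear encodings are allowed.

**Theorem 3.** *As $\varepsilon\to0$,*

$$n(\varepsilon)=\Big[\frac{2}{\pi\alpha}+o(1)\Big]\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon.$$

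*The construction of Sec. III C 2 attains this size.*

*Proof.* For the upper bound, take $N=\lceil\ln(2K/\varepsilon)\rceil$ and $\mu=(\ln N)^{1/3}$ in Proposition 2. The number of coefficients is at most

$$\frac{2N(1+\mu^{-2})}{\pi\alpha}\big[\ln N+2\mu\alpha+O(1)\big]+N+2,$$

which has the stated asymptotics.

For the lower bound, put $\eta'=1+\eta/\cos\alpha$. For real $\xi$ define

$$g_\xi(t)=\frac{\Gamma(1+i\xi)}{2\pi}(\eta'+it)^{-1-i\xi}.$$

Its transform is $\Omega^{i\xi}e^{-\eta'\Omega}$ for $\Omega>0$, and zero for $\Omega<0$.

On $\Sigma_\pm$ we have $|\eta'+it|\ge\cos\alpha$ and $|\arg(\eta'+it)|\le\pi/2+\alpha$. Since $|\Gamma(1+i\xi)|^2=\pi\xi/\sinh\pi\xi$, it follows that

$$|g_\xi(t)|\le C(1+|\xi|)^{1/2}e^{\alpha|\xi|}.$$

Set

$$L=\ln\varepsilon^{-1},\qquad e^W=\frac{L}{\ln L},\qquad \alpha X=L-\frac{L}{\sqrt{\ln L}}.$$

Let $V$ be spanned by the functions $g_\xi(\pm t)$ with $\xi\in(2\pi/W)\mathbb Z$ and $|\xi|\le X$. Then

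$$\dim V\ge\frac{2XW}{\pi}-2=\Big[\frac2{\pi\alpha}-o(1)\Big]L\ln L.$$

For $v\in V$, write $\|\tilde v\|_\infty$ for the supremum on $|\Omega|\ge\Omega_0$. On each side of the frequency axis, $e^{\eta'|\Omega|}\tilde v$ is a trigonometric polynomial in $\ln|\Omega|$ with period $W$. Each coefficient of $v$ is therefore at most $e^{\eta'\Omega_0e^W}\|\tilde v\|_\infty$. Summing over the basis gives

$$\sup_{\Sigma_\pm}|v|\le\exp\!\Big[L-\frac L{\sqrt{\ln L}}+O\Big(\frac L{\ln L}\Big)\Big]\|\tilde v\|_\infty.$$

For small $\varepsilon$, the sphere $\|\tilde v\|_\infty=2\varepsilon$ in $V$ thus lies inside $\mathcal A$.

If $n<\dim V$, the Borsuk–Ulam theorem gives points $v$ and $-v$ on this sphere with the same encoding. Their transforms are $4\varepsilon$ apart, so the decoder errs by at least $2\varepsilon$ on one of them. Hence $n(\varepsilon)\ge\dim V$. ∎

The functions used in the lower bound have no attachment. The leading cost comes from resolving the exponentially decaying spectrum. The infinite algebraic tail adds only $O(\ln\varepsilon^{-1})$ coefficients.

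## V. CONCLUSION

We have given a frequency domain ROM for aligned-spin EOB waveforms with higher-order modes whose error can be made arbitrarily small. It separates each mode into a chirp and a merger term, retains both signs of frequency, and has no maximum frequency.

The frequency representation converges almost exponentially in its size, uniformly in orientation and in total mass above a chosen minimum. One-sided models, including `SEOBNRv4HM_ROM` and `SEOBNRv5HM_ROM`, have a positive error floor however finely they are trained, whenever $J_2\neq0$.

The scope of these results is limited in four ways.

- We have not trained or timed a model, and we have not computed the constants in Theorem 1. We therefore claim no measured improvement at a particular mass.
- Parameter-space interpolation is inherited from Ref. [3], and its error enters through Eq. (11).
- The optimality in Theorem 3 concerns the class $\mathcal A$, rather than the three-parameter EOB family alone.
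- Accuracy is measured against the time-domain EOB model. Its algebraic tail comes from the ringdown attachment and is not a prediction of general relativity. Propositions 1 and 2 apply equally when that tail is absent.
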